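\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
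\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Coker}{Coker}

\title{A short proof of the mirror construction of Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau and Tan realized the Hecke correspondence between two Nakajima quiver varieties as the support of the degree two Floer cohomology between two families of framed Lagrangian branes, and identified this cohomology with a line bundle on it. We give a short proof of their theorem. The only Floer differential we compute is the one dictated by the unit. Nakajima's theorem that Hecke correspondences are Lagrangian is not assumed: smoothness and the Lagrangian property follow together from one trace identity and a count of equations. The proof also shows that the line bundle is trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nakajima's quiver varieties $\cM(\bv,\bw)$ are holomorphic symplectic manifolds whose homology and $K$-theory carry representations of Kac--Moody and quantum loop algebras \cite{Nak94,Nak98,Nak01}. The generators act through Hecke correspondences. These are Lagrangian subvarieties in a product of two quiver varieties, consisting of the pairs of framed representations in which one contains the other.

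The same varieties occur in Lagrangian Floer theory. Hu, Lau and Tan \cite{HLT24} considered a framed Lagrangian immersion $\bL^\fr$ in the plumbing of two-spheres along a graph $D$. They proved that the Maurer--Cartan space $\MC(\bL^\fr,\cE)$ of a brane of rank $(\bv,\bw)$ is $\cM(\bv,\bw)$. Lau and Tan \cite[Theorem 1.2]{LT26} then found the Hecke correspondence in the Floer cohomology between two such families of branes. The purpose of this paper is to prove their theorem by elementary means, in the following slightly stronger form.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\cE_1,\cE_2$ be trivial bundles on $\bL^\fr$ of ranks $(\bv^1,\bw)$ and $(\bv^2,\bw)$. Suppose that $\bd=\bv^2-\bv^1$ is nonnegative and that no edge of $D$ has both ends in the support of $\bd$. Then the support of
\[
\cH=\HF^2\big((\bL^\fr,\cE_2),(\bL^\fr,\cE_1)\big)
\]
is a smooth holomorphic Lagrangian subvariety of $\MC(\bL^\fr,\cE_2)\times\MC(\bL^\fr,\cE_1)$. It is identified with the Hecke correspondence $\fP\subset\cM(\bv^2,\bw)\times\cM(\bv^1,\bw)$, and $\cH\cong\iota_*\cO_\fP$, where $\iota$ is the inclusion.
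\end{thm}

The theorem of Lau and Tan is the case where $D$ has no edge loops and $\bd=\mathbf e^k$ is a coordinate vector. The case $\bd=r\mathbf e^k$ gives their corollary on generalized Hecke correspondences.

Here is the argument. By the unit axiom and stability, $\cH$ is the structure sheaf of the scheme $Z$ of pairs $(x^2,x^1)$ that admit a framed intertwiner $\xi$. The hypothesis on $\bd$ lets us solve the intertwining equation:
\[
x^1=y\xi,\qquad x^2=\xi y .
\]
The two moment map equations then collapse to one equation $\nu(\xi,y)=0$, which has exactly as many entries as $\xi$. This bounds the dimension of $Z$ from below by half the ambient dimension. On the other hand, the Liouville forms satisfy
\begin{equation}\label{eq:intro}
\lambda(y\xi)-\lambda(\xi y)=\tr(\nu\,d\xi).
\end{equation}
So every Zariski tangent space of $Z$ is isotropic, and has at most half the ambient dimension. The two bounds meet, and $Z$ is smooth and Lagrangian.

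We compare this with earlier work. The proof in \cite{LT26} computes both differentials of the Floer complex, the second by counting constant polygons, and quotes \cite[Theorem 5.7]{Nak98} for the Lagrangian property. It obtains the line bundle from the dimensions of the fibers of $\cH$. That step also needs the scheme-theoretic support to be reduced, which here is part of the proof. Nakajima's own argument presents $\fP$ as the zero set of a section of the middle cohomology of a three-term complex and shows that the section is transverse. Zhao \cite{Zha23} obtains the Lagrangian property from a spectral sequence of $\mathrm{Ext}$ complexes. We need neither the second differential nor any of these results on $\fP$.

Several of our ingredients are known. Lemma \ref{lem:stab} and the section $s$ in Proposition \ref{prop:sheaf} are Nakajima's \cite[\S5]{Nak98}, and the former is also used in \cite{LT26}. For the Jordan quiver, the equation $\nu=0$ and the passage from $(\xi,y)$ to $y\xi$ and $\xi y$ come from King's description of instantons on the blown-up plane \cite{Kin89,NY11}. For general quivers and the opposite stability condition, the same factorization appears in the split parabolic quiver varieties of Gonz\'alez, Gorsky and Simental \cite[\S2.2]{GGS26}, who prove that those varieties are smooth. Schiffmann and Vasserot \cite[Proposition 3.15]{SV20} combine isotropy with a dimension bound to show that certain Hecke correspondences are Lagrangian local complete intersections. Our simplification is to treat $\nu$ as the momentum conjugate to $\xi$, as in \eqref{eq:intro}. This gives isotropy on Zariski tangent spaces, so that no separate proof of smoothness is needed.

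Section \ref{sec:review} recalls what is needed to state the theorem: the construction of quiver varieties, the theorem of \cite{HLT24}, and the Floer-theoretic conventions of \cite{LT26}. Section \ref{sec:proof} contains the proof, which quotes nothing further except Krull's height theorem.

\section{Quick review on quiver varieties and framed branes}\label{sec:review}

\subsection{Nakajima quiver varieties}

Let $D$ be a finite graph with vertex set $I$, and fix $\bw\in\Z_{\ge0}^I$. Following Crawley-Boevey \cite{CB01}, we encode the framing by an extra vertex. Let $\hat D$ be the graph on $\hat I=I\sqcup\{\infty\}$ obtained from $D$ by joining $\infty$ to each $i\in I$ by $w_i$ edges. Let $H$ be the set of arrows of its double quiver. An arrow $a$ has a tail $t(a)$, a head $h(a)$ and an opposite $\bar a$. Choose $\Omega\subset H$ containing one arrow from each opposite pair, including all arrows that leave $\infty$. Put $\epsilon=1$ on $\Omega$ and $\epsilon=-1$ elsewhere.

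A vector $\bv\in\Z_{\ge0}^I$ determines an $\hat I$-graded space $V$, with $V_i=\C^{v_i}$ for $i\in I$ and $V_\infty=\C$. For two such spaces, put
\[
E(V,V')=\bigoplus_{a\in H}\Hom(V_{t(a)},V'_{h(a)}),\qquad
L(V,V')=\bigoplus_{i\in I}\Hom(V_i,V'_i).
\]
The $\hat I$-graded maps $\xi:V\to V'$ form the space $L(V,V')\oplus\C$, whose last coordinate is $\xi_\infty$. They compose with elements of the spaces $E$ by the rules $(x\xi)_a=x_a\xi_{t(a)}$ and $(\xi x)_a=\xi_{h(a)}x_a$.

The group $G_\bv=\prod_{i\in I}\GL(V_i)$ acts on $E(V,V)$. The Liouville form and the moment map are
\[
\lambda(x)=\sum_{a\in\Omega}\tr(x_a\,dx_{\bar a}),\qquad
\mu(x)_i=\sum_{h(a)=i}\epsilon(a)\,x_ax_{\bar a}\quad(i\in I).
\]
We call $x\in E(V,V)$ \emph{stable} if the only $x$-invariant graded subspace $S\subset V$ with $S_\infty=0$ is $S=0$. This is an open condition. The arrows out of and into $\infty$ are the columns and rows of Nakajima's framing maps, so it is the stability condition of \cite{Nak98,LT26}. Let $U_\bv$ be the stable part of the scheme $\mu^{-1}(0)$.

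\begin{thm}[{\cite[\S3]{Nak98}, \cite[\S5.2]{Gin12}}]\label{thm:quiver}
The scheme $U_\bv$ is a principal $G_\bv$-bundle over a smooth variety $\cM(\bv,\bw)$, which is empty or of pure dimension $\dim E(V,V)-2\dim G_\bv$. This variety has a holomorphic symplectic form whose pullback to $U_\bv$ is the restriction of $d\lambda$.
\end{thm}

For two dimension vectors $\bv^1,\bv^2$, we write
\[
G=G_{\bv^2}\times G_{\bv^1},\qquad
p:\ U=U_{\bv^2}\times U_{\bv^1}\longrightarrow X=\cM(\bv^2,\bw)\times\cM(\bv^1,\bw).
\]
As usual for correspondences, $X$ carries the difference of the two symplectic forms. Let $A$ be the affine space of graded maps $\xi:V^1\to V^2$ with $\xi_\infty=1$.

\begin{defn}
The \emph{Hecke correspondence} $\fP\subset X$ is the set of pairs $([x^2],[x^1])$ such that $x^2\xi=\xi x^1$ for some injective $\xi\in A$.
\end{defn}

For $\bv^2=\bv^1+\mathbf e^k$, this is Nakajima's $\fP_k(\bv^2,\bw)$.

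\subsection{Framed Lagrangian branes}\label{sec:branes}

We use the setting of \cite[\S4.2]{LT26}. Plumb copies of $T^*S^2$ along $\hat D$, and turn the sphere at $\infty$ into a plane $F$ by surgery with a cotangent fiber. The immersion $\bL^\fr$ is the union of $F$ and the remaining spheres.

In the Morse model, the Floer algebra of $\bL^\fr$ is generated by maxima $M_i$ of degree $0$ for $i\in\hat I$, immersed generators $X_a$ of degree $1$ for $a\in H$, and minima $P_i$ of degree $2$ for $i\in I$. The model is taken to be strictly unital, with $M_i$ the unit of the $i$-th component. Thus
\begin{equation}\label{eq:unit}
m_2(M_{t(a)},X_a)=X_a=-m_2(X_a,M_{h(a)}),\qquad m_k(\dots,M_i,\dots)=0\quad(k\neq2).
\end{equation}

The trivial bundle $\cE$ of rank $(\bv,\bw)$ has fiber $V_i$ on the $i$-th component. A deformation $b=\sum b_aX_a$ of $(\bL^\fr,\cE)$ is therefore a representation of the double quiver on $V$. The space $\MC(\bL^\fr,\cE)$ consists of the stable solutions of $m_0^b=\sum_km_k(b,\dots,b)=0$, modulo gauge equivalence.

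A \emph{change of coordinates} is an invertible substitution $\phi$ that replaces each arrow by a power series in paths of positive length with the same head and tail. It sends a representation $b$ to a representation $\phi(b)$, and it commutes with conjugation by graded automorphisms.

\begin{thm}[\cite{HLT24}]\label{thm:HLT}
There is a change of coordinates $\phi$, independent of $\bv$, that turns the equation $m_0^b=0$ into $\mu(x)=0$, where $x=\phi(b)$. It identifies $\MC(\bL^\fr,\cE)$ with $\cM(\bv,\bw)$.
\end{thm}

In the present framing convention, this is the plumbing theorem of \cite{HLT24} for $\hat D$ with the equation at $\infty$ omitted, since $F$ has no minimum. The power series converge when the entries of $b$ have positive Novikov valuation. As in \cite{LT26}, one passes to $\C$ by using coordinates and bases in which the formulas are polynomial. The varieties, symplectic forms and sheaves over $\C$ are those defined by these polynomials.

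For two branes with deformations $b^1,b^2$, the complex $\CF^*((\bL^\fr,\cE_1),(\bL^\fr,\cE_2))$ is
\begin{equation}\label{eq:complex}
L(V^1,V^2)\oplus\C\longrightarrow E(V^1,V^2)\longrightarrow L(V^1,V^2),
\end{equation}
with differential $m_1^{b^1,b^2}=\sum_k m_k(b^1,\dots,b^1,-,b^2,\dots,b^2)$. It is gauge equivariant, so it descends to the product of the Maurer--Cartan spaces. The complex in the opposite direction is taken, as in \cite{LT26}, to be its Poincar\'e dual:
\[
\CF^*((\bL^\fr,\cE_2),(\bL^\fr,\cE_1))=\CF^{2-*}((\bL^\fr,\cE_1),(\bL^\fr,\cE_2))^\vee .
\]
Geometrically, one reverses the Morse functions and reads each trajectory backwards. In particular, the maximum $M_\infty$ of $F$ becomes a minimum $P_\infty$ of degree $2$. Hence \emph{$\cH$ is the cokernel of the transpose of the first map in \eqref{eq:complex}}.

\section{Construction of the Hecke correspondence from Floer cohomology}\label{sec:proof}

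The vectors $\bv^1,\bv^2$ are arbitrary until Section \ref{sec:lag}.

\subsection{The first differential}

\begin{lem}\label{lem:diff}
In the coordinates $x^1=\phi(b^1)$ and $x^2=\phi(b^2)$, and after a gauge equivariant change of basis of $E(V^1,V^2)$, the first map in \eqref{eq:complex} is
\[
\sigma(\xi)=x^2\xi-\xi x^1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:unit}, the map is $\xi\mapsto m_2(b^1,\xi)+m_2(\xi,b^2)=b^2\xi-\xi b^1$. To change the basis, we evaluate $\phi$ on triangular representations on $V^2\oplus V^1$, a standard device for noncommutative power series \cite{Tay73}. For $\eta\in E(V^1,V^2)$, define $J\eta$ by
\[
\phi\begin{pmatrix}b^2&\eta\\0&b^1\end{pmatrix}=\begin{pmatrix}x^2&J\eta\\0&x^1\end{pmatrix}.
\]
The corner entry of any path is linear in $\eta$, so $J$ is linear. It is gauge equivariant, and the same construction for $\phi^{-1}$ gives its inverse. When $\eta=b^2\xi-\xi b^1$, the argument of $\phi$ is $g^{-1}\mathrm{diag}(b^2,b^1)\,g$ with $g=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$. Since $\phi$ commutes with conjugation, $J(b^2\xi-\xi b^1)=x^2\xi-\xi x^1$.
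\end{proof}

Thus $\cH=\Coker\sigma^\vee$, a coherent sheaf on $X$.

\subsection{The Hecke sheaf}

\begin{lem}\label{lem:stab}
Let $x^1,x^2$ be stable and let $\sigma(\xi)=0$. If $\xi_\infty=0$, then $\xi=0$. If $\xi_\infty=1$, then $\xi$ is injective.
\end{lem}

\begin{proof}
The image of $\xi$ is $x^2$-invariant and its kernel is $x^1$-invariant. The image vanishes at $\infty$ in the first case, and the kernel does in the second. Now apply stability.
\end{proof}

Let $\tilde Z\subset U\times A$ be the closed subscheme defined by $x^2\xi=\xi x^1$.

\begin{prop}\label{prop:sheaf}
There is a closed subscheme $Z\subset X$, with $\fP$ as its set of closed points, such that $\cH\cong\cO_Z$ and the projection to $U$ maps $\tilde Z$ isomorphically onto $p^{-1}(Z)$.
\end{prop}

\begin{proof}
Let $\mathsf L$ and $\mathsf E$ be the vector bundles on $X$ associated with $L(V^1,V^2)$ and $E(V^1,V^2)$. Write $\sigma=(\sigma_0,s):\mathsf L\oplus\cO_X\to\mathsf E$. By Lemma \ref{lem:stab}, $\sigma_0$ is injective on every fiber, so $N=\Coker\sigma_0$ is a vector bundle. Let $\bar s$ be the image of $s$ in $N$, and let $Z$ be its zero scheme. Locally $\mathsf E=\mathsf L\oplus N$, and
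\[
\sigma=\begin{pmatrix}1&*\\0&\bar s\end{pmatrix}:\ \mathsf L\oplus\cO_X\longrightarrow\mathsf L\oplus N .
\]
The image of $\sigma^\vee$ therefore projects onto $\mathsf L^\vee$, and it meets the summand $\cO_X\cdot P_\infty$ in the ideal $\bar s^\vee(N^\vee)$ of $Z$. So the globally defined map $1\mapsto[P_\infty]$ induces an isomorphism $\cO_Z\cong\cH$.

A morphism of schemes $T\to U$ factors through $p^{-1}(Z)$ if and only if $s$ lies in the image of $\sigma_0$ over $T$. This says that $\sigma(\xi)=0$ for some $\xi:T\to A$, and such a $\xi$ is unique because $\sigma_0$ is locally split. Hence $\tilde Z\cong p^{-1}(Z)$. At a closed point, $\xi$ is injective by Lemma \ref{lem:stab}. So the closed points of $Z$ are those of $\fP$.
\end{proof}

\subsection{The Lagrangian property}\label{sec:lag}

From now on we assume that $\bd=\bv^2-\bv^1$ satisfies the hypothesis of Theorem \ref{thm:intro}. With $d_\infty=0$, this means that $\bd\ge0$ and
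\begin{equation}\label{eq:hyp}
d_{t(a)}\,d_{h(a)}=0\qquad\text{for all }a\in H.
\end{equation}
For $(\xi,y)\in A\times E(V^2,V^1)$, define $\nu=\nu(\xi,y)\in L(V^2,V^1)$ by
\[
\nu_i=\sum_{h(a)=i}\epsilon(a)\,y_a\,\xi_{t(a)}\,y_{\bar a}\qquad(i\in I).
\]
Let $Y$ be the zero scheme of $\nu$ in the open set where both $\xi y$ and $y\xi$ are stable.

\begin{lem}\label{lem:factor}
The map $(\xi,y)\mapsto(x^2,x^1,\xi)=(\xi y,\,y\xi,\,\xi)$ is an isomorphism of schemes $Y\to\tilde Z$.
\end{lem}

\begin{proof}
The map takes values in $\tilde Z$, because
\[
\mu(\xi y)=\xi\nu,\qquad \mu(y\xi)=\nu\xi,\qquad (\xi y)\xi=\xi(y\xi).
\]
On $\tilde Z$, each $\xi_i$ is injective at every closed point by Lemma \ref{lem:stab}. So it has a left inverse locally, and it is invertible if $d_i=0$. By \eqref{eq:hyp}, at least one of the formulas
\[
y_a=x^1_a\,\xi_{t(a)}^{-1},\qquad y_a=\xi_{h(a)}^{-1}\,x^2_a
\]
makes sense for each arrow $a$. The equation $x^2_a\xi_{t(a)}=\xi_{h(a)}x^1_a$ shows that they agree when both apply, and that $x^1=y\xi$ and $x^2=\xi y$. Cancelling $\xi$ in $\xi\nu=\mu(x^2)=0$ gives $\nu=0$. These formulas are regular on $\tilde Z$, and they define the inverse morphism.
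\end{proof}

\begin{lem}\label{lem:trace}
On $A\times E(V^2,V^1)$ we have
\[
\lambda(y\xi)-\lambda(\xi y)=\sum_{i\in I}\tr(\nu_i\,d\xi_i).
\]
\end{lem}

\begin{proof}
Let $a\in\Omega$ have head $h$ and tail $t$. Its contribution to the left side is
\[
\tr\big(y_a\xi_t\,d(y_{\bar a}\xi_h)\big)-\tr\big(\xi_hy_a\,d(\xi_ty_{\bar a})\big)
=\tr(y_a\xi_ty_{\bar a}\,d\xi_h)-\tr(y_{\bar a}\xi_hy_a\,d\xi_t),
\]
since the two terms containing $dy_{\bar a}$ cancel by cyclicity of the trace. As $d\xi_\infty=0$, this is the contribution of $a$ and $\bar a$ to the right side.
\end{proof}

\begin{thm}\label{thm:main}
Assume $\bd\ge0$ and \eqref{eq:hyp}. After the change of coordinates of Theorem \ref{thm:HLT} and the change of basis of Lemma \ref{lem:diff}, the support of $\cH$ is the Hecke correspondence $\fP$. It is a smooth closed holomorphic Lagrangian subvariety of $X$. Moreover $\cH\cong\iota_*\cO_\fP$, with the class of $P_\infty$ as a generator.
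\end{thm}

\begin{proof}
By Proposition \ref{prop:sheaf}, it suffices to show that the scheme $Z$ is smooth and Lagrangian. Let $z\in Z$ be a closed point, and put $n=\dim E(V^2,V^1)-\dim G$. Reversing arrows gives $\dim E(V^1,V^2)=\dim E(V^2,V^1)$, so
\[
\dim E(V^1,V^1)+\dim E(V^2,V^2)-2\dim E(V^2,V^1)=\sum_{a\in H}d_{t(a)}d_{h(a)}=0 .
\]
By Theorem \ref{thm:quiver}, it follows that $\dim X=2n$.

By Proposition \ref{prop:sheaf} and Lemma \ref{lem:factor}, $Y\to Z$ is a principal $G$-bundle. Choose a closed point $q\in Y$ over $z$. The scheme $Y$ is cut out of an open subset of $A\times E(V^2,V^1)$ by $\dim L(V^2,V^1)=\dim A$ equations. Krull's height theorem gives $\dim_qY\ge\dim E(V^2,V^1)$, and hence $\dim_zZ\ge n$.

Differentiating the identity in Lemma \ref{lem:trace}, we get
\[
d\lambda(y\xi)-d\lambda(\xi y)=\sum_{i\in I}\tr(d\nu_i\wedge d\xi_i).
\]
The right side vanishes on the Zariski tangent space $T_qY=\ker d\nu_q$. On that space, the left side is the pullback of the symplectic form of $X$. Since $T_qY\to T_zZ$ is surjective, $T_zZ$ is isotropic in $T_zX$. Therefore
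\[
n\le\dim_zZ\le\dim T_zZ\le n .
\]
So $Z$ is smooth at $z$, and $T_zZ$ is Lagrangian. In particular $Z$ is reduced, so that $Z=\fP$ and $\cH\cong\iota_*\cO_\fP$.
\end{proof}

\begin{example}
Let $D$ be a single vertex with no edges, and let $W=\C^{w}$. Then $y$ is a pair of maps $i:W\to V^1$ and $j:V^2\to W$, and $\nu=ij$. Stability says that $j$ and $j\xi$ are injective. Modulo $G$, a point of $Y$ is thus a flag $V^1\subset V^2\subset W$ together with a map $W/V^2\to V^1$. We recover the conormal bundle of the incidence variety in a product of two Grassmannians.
\end{example}

\begin{rem}
The duality convention of Section \ref{sec:branes} agrees with linearizing the obstruction directly. In the coordinates $x$, the linearization sends $\eta\in E(V^2,V^1)$ to
\[
\tau(\eta)_i=\sum_{h(a)=i}\epsilon(a)\,(x^1_a\eta_{\bar a}+\eta_ax^2_{\bar a})\qquad(i\in\hat I).
\]
One has $\sum_i\tr(\xi_i\tau(\eta)_i)=-\sum_a\epsilon(a)\tr(\sigma(\xi)_a\eta_{\bar a})$, so $\tau=-\sigma^\vee$ under the trace pairings. The generator $P_\infty$ is essential. Without it the last differential would be $-\sigma_0^\vee$, which is surjective by Lemma \ref{lem:stab}.
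\end{rem}

\end{document}
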